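\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EV}{\mathcal{EV}}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Phir}{\Phi^{\mathrm{rand}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Frugal Auctions for Vertex Covers and Cuts:\\ Optimal Ratios and Tight Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how closely a truthful mechanism for hiring a team can match,
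on every instance, the best possible frugality ratio. Payments are
measured against the buyer-pessimal Nash benchmark. Kempe, Salek, and
Moore proposed competitive mechanisms for this benchmark and made two
conjectures, one about Vertex Cover auctions and one about cut auctions.
We prove both.

For Vertex Cover auctions, no polynomial-time truthful mechanism is
$n^{1-\eps}$-competitive unless $\mathrm{P}=\mathrm{NP}$. The exponent is
optimal. For cut auctions, pruning to a cheapest double cut gives an
exactly optimal mechanism; the best previous guarantee was a factor of 2.

We also show that the eigenvector mechanism, which was claimed to be
2-competitive for Vertex Cover, can be worse than optimal by a factor
$\Omega(n)$. In its place we give a randomized $(1+\eps)$-competitive
mechanism for \emph{all} set systems, and a deterministic
$(2+\eps)$-competitive mechanism for Vertex Cover. Both run in time
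$(n/\eps)^{O(n)}$.
\end{abstract}

\section{Introduction}

A buyer often needs the services of several sellers at once. To separate
two sites in a network, she must pay the owners of all links in some cut.
To observe every link, she must pay the owners of a vertex cover. Each
seller has a private cost, and will misstate it if that is profitable.
This is the problem of \emph{hiring a team}
\cite{AT07,Talwar,ESS,KKT,EGG}: the buyer collects bids, selects a
feasible set of agents, and pays its members.

A \emph{truthful} mechanism makes honest bidding a dominant strategy, and
to do so it has to pay more than the costs. Its \emph{frugality ratio} is
the worst-case ratio between its payments and a benchmark derived from
first-price auctions \cite{KKT,EGG}. Some set systems force a large ratio
on every mechanism. One therefore asks for a \emph{competitive} mechanism:
a single procedure whose ratio on each set system is close to the best
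ratio possible on that set system.

Kempe, Salek, and Moore \cite{KSM} proposed such mechanisms for vertex
covers, flows, and cuts. Their central theorem states that a mechanism
$\EV$, which rescales the bids by an eigenvector, is 2-competitive for
Vertex Cover. They left three problems open:
\begin{enumerate}
\item They conjectured that no polynomial-time truthful mechanism for
  Vertex Cover is constant-competitive.
\item They asked which classes of set systems have constant-competitive
  mechanisms.
\item They conjectured that their mechanism for cuts is optimal.
\end{enumerate}
The proof of the theorem on $\EV$ was later found to contain an error
\cite{HKS}, which reopened the Vertex Cover case as well.

\subsection{Our Contributions}

We first show that the theorem on $\EV$ is false, and not only its proof.
On some graphs with $n$ vertices, $\EV$ is worse than optimal by a factor
$\Omega(n)$. On others, the eigenvalue that was claimed to bound its
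frugality ratio is at most 3, while every truthful mechanism has ratio
$\Omega(n)$ (Proposition~\ref{prop:ev}). We then address the three
problems.

\begin{enumerate}
\item Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time truthful
  mechanism for Vertex Cover is $n^{1-\eps}$-competitive, for any
  $\eps>0$ (Theorem~\ref{thm:hard}). Buying all vertices except the most
  expensive one is $(n-1)$-competitive, so the exponent is optimal. The
  hard graphs form one fixed sequence, and the hardness comes entirely
  from the bids. Thus, precomputing quantities that depend only on the
  graph does not help.

\item Every set system has a randomized mechanism, computable in time
  $(n/\eps)^{O(n)}$, whose frugality ratio is within a factor $1+\eps$ of
  the best deterministic or randomized mechanism
  (Theorem~\ref{thm:general}). For Vertex Cover, rounding it gives a
  deterministic $(2+\eps)$-competitive mechanism
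  (Corollary~\ref{cor:det}). A near-optimal mechanism \emph{exists} for
  each instance by definition; the issue is to compute one, since it must
  handle infinitely many bid vectors at all scales. We reduce this to one
  finite linear program.

\item The double-cut mechanism is exactly optimal for every cut auction,
  even among randomized mechanisms (Theorem~\ref{thm:cut}). The key is an
  identity: the benchmark equals the cost of a cheapest double cut minus
  the cost of a cheapest cut.
\end{enumerate}

\subsection{Relationship to Past Work}

Karlin, Kempe, and Tamir \cite{KKT} introduced Nash benchmarks and
competitiveness. The buyer-pessimal benchmark, used in \cite{KSM} and
here, is the quantity $\mathrm{NTUmax}$ of Elkind, Goldberg, and Goldberg
\cite{EGG}, who gave a Vertex Cover mechanism with frugality ratio at most
twice the maximum degree. Chen, Elkind, Gravin, and Petrov \cite{CEGP}
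improved this bound to the largest eigenvalue of the adjacency matrix.
Their mechanism is optimal on triangle-free graphs, but on general graphs
their bound yields only $O(n)$-competitiveness. They also settled flow
auctions. As noted in \cite{KSM}, their analysis improves the factor for
cuts from 4 to 2.

Hajiaghayi, Khani, and Seddighin \cite{HKS} pointed out the error in the
analysis of $\EV$. They introduced a different, monotone benchmark, and
proved that $\EV$ is constant-competitive with respect to it. For the
original benchmark, we are not aware of an earlier counterexample, an
earlier constant-competitive mechanism for all graphs, or an earlier
hardness result for competitive mechanisms.

We use several known techniques. Our counterexamples build on an
observation of \cite{EGG}: one costly pendant vertex can collapse the
benchmark of a large clique. Lower bounds from pairwise competition go
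back to \cite{ESS,KKT}, and our lower bound for cuts is a discrete form of
the argument by Young's inequality in \cite{CEGP}. The hardness proof uses
low-degree extensions \cite{LFKN,BFLS}, the conflict graph of
\cite{FGLSS}, and the pruning of a list of partial solutions in the style
of \cite{Selman,OW}. Linear programs over finite sets of bids are standard
in automated mechanism design \cite{CS}, and were used for prior-free
revenue maximization in \cite{CGL}. Our identity for cuts is in the spirit
of the benchmark bounds for flows in \cite{CEGP} and their extension by
Adler and Hochbaum \cite{AH}.

\section{Preliminaries}\label{sec:prelim}

A \emph{set system} $(E,\F)$ consists of $n$ agents and a family of
nonempty \emph{feasible sets}. Throughout, supersets of feasible sets are
feasible, and the system is \emph{monopoly-free}: each agent is omitted by
some feasible set. In particular, $n\ge2$. Agent $e$ has a private cost
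$c_e\ge0$. We write $c(T)=\sum_{e\in T}c_e$ and
$\opt(c)=\min_{T\in\F}c(T)$, and let $\one_e$ be the unit vector of $e$.
Two classes receive special attention:
\begin{enumerate}
\item Vertex Covers: the agents are the vertices of a graph without
  isolated vertices, and the feasible sets are its vertex covers. We write
  $\mis(c)$ for the maximum cost of an independent set.
\item Cuts: the agents are the edges of a directed or undirected graph in
  which $t$ is reachable from $s$, but not by a single edge. A set is
  feasible, or a \emph{cut}, if it meets every $s$-$t$ path.
\end{enumerate}

Given bids $b$, a mechanism selects a feasible set, possibly at random.
Let $w_e(b)$ be the probability that $e$ is selected. We require
truthfulness and individual rationality, in expectation if the mechanism
is randomized. By \cite{Myerson,AT01}, this forces $w_e$ to be
non-increasing in $b_e$, and the expected payment to $e$ to be at least
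\begin{equation}\label{eq:pay}
P_e(b)=\int_0^\infty w_e\bigl(\max(z,b_e),\,b_{-e}\bigr)\,dz .
\end{equation}
Conversely, every such monotone rule with finite payments \eqref{eq:pay}
is truthful and individually rational. We therefore always use these
payments, and write $P(b)=\sum_eP_e(b)$. In a deterministic mechanism,
\eqref{eq:pay} pays each winner her \emph{threshold}, the supremum of her
winning bids. The VCG mechanism selects a cheapest feasible set.

\subsection{Nash Equilibria and Frugality Ratios}

Let $S$ be a cheapest feasible set for $c$. The benchmark is
\begin{equation}\label{eq:nu}
\nu(c)=\max\bigl\{x(S)\;:\;x\ge c,\quad x_e=c_e\ \ \forall e\notin S,\quad
x(S)\le x(T)\ \ \forall T\in\F\bigr\}.
\end{equation}
It represents the most expensive equilibrium of a first-price auction won
by $S$.

\begin{definition}
The \emph{frugality ratio} of a mechanism is the least $\phi$ such that
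$P(c)\le\phi\,\nu(c)$ for all $c$. For a set system, $\Phi$ is the infimum
of this ratio over deterministic truthful mechanisms, and $\Phir$ is the
infimum over randomized ones. A mechanism is \emph{$\kappa$-competitive}
for a class if its ratio is at most $\kappa\Phi$ on every set system in
the class.
\end{definition}

We mostly work with the dual of \eqref{eq:nu}. Call $y\in\mathbb{R}_{\ge0}^{\F}$
an \emph{exclusion vector} if $\sum_{T\not\ni e}y_T\ge1$ for all $e\in E$,
and write $|y|=\sum_Ty_T$.

\begin{lemma}\label{lem:dual}
$\nu(c)=\opt(c)+\min_y\sum_Ty_T\,(c(T)-\opt(c))$, where $y$ ranges over
exclusion vectors. Some minimizer has $1\le|y|\le n$.
\end{lemma}

\begin{proof}
With $x=c+z$, the last constraint in \eqref{eq:nu} reads
$z(S\setminus T)\le c(T)-\opt(c)$. LP duality gives the formula, with
covering constraints only for $e\in S$. The constraints for $e\notin S$
can be met at no charge by raising $y_S$. In a minimizer with least $|y|$,
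every set in the support omits an agent whose constraint is tight. Hence
$|y|\le n$.
\end{proof}

For vertex covers, call $\mis(c)-c(I)$ the \emph{deficit} of an
independent set $I$. By Lemma~\ref{lem:dual}, if independent sets
$I_1,\dots,I_r$ contain all the vertices, then
\begin{equation}\label{eq:color}
\nu(c)\le\opt(c)+\sum_{i=1}^r\bigl(\mis(c)-c(I_i)\bigr).
\end{equation}
We also use the following bound of Elkind et al.\ \cite[Lemma 8]{EGG},
valid for every graph without isolated vertices:
\begin{equation}\label{eq:egg}
\nu(c)\ge\mis(c).
\end{equation}

\begin{lemma}\label{lem:vcg}
\begin{enumerate}
\item Every set system has $1\le\Phir\le\Phi\le n$.
\item In a Vertex Cover instance, let $U$ be a set of vertices. Suppose
  that each independent set has at most $\beta\ge1$ vertices in $U$, and
  that each vertex has at most $\Delta$ neighbors outside $U$. Then VCG
  has frugality ratio at most $\beta+\Delta$.
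\end{enumerate}
\end{lemma}

\begin{proof}
For $\Phir\ge1$ we follow \cite{KSM}: if $\nu(c)>0$ and $x$ is optimal in
\eqref{eq:nu}, then $\nu(x)=\opt(x)>0$, and any mechanism pays at least
$\opt(x)$ on the bids $x$.

VCG pays $c_e+\sigma_e$ to each $e\in S$, where
$\sigma_e=\min_{T\not\ni e}c(T)-\opt(c)$. If every feasible set omits at
most $\beta$ agents of $U$, then for a minimizer $y$ in
Lemma~\ref{lem:dual},
\[
\sum_{e\in U}\sigma_e\;\le\;\sum_Ty_T\sum_{e\in U\setminus T}\sigma_e
\;\le\;\beta\,(\nu(c)-\opt(c)).
\]
Taking $U=E$ and $\beta=n$ gives $\Phi\le n$. In a graph, a vertex
$v\in S$ can be replaced by its neighbors, so
$\sigma_v\le c(N(v)\setminus S)$. Hence
$\sum_{v\in S\setminus U}\sigma_v\le\Delta\,\mis(c)\le\Delta\,\nu(c)$,
which gives the second claim.
\end{proof}

\section{Vertex Cover Auctions}

This section shows that $\EV$ is not competitive, and then that no
polynomial-time mechanism can take its place.

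\subsection{Limits of the eigenvector mechanism}

We recall the mechanism of \cite{KSM} for a connected graph. Let
$\nu_v=\nu(\one_v)$; as shown there, this is the fractional chromatic
number of the graph induced by $N(v)$. Let $\alpha$ and $q>0$ be the
dominant eigenvalue and eigenvector of the system
\[
\alpha\,\nu_v\,q_v=\sum_{u\in N(v)}q_u\qquad\text{for all }v .
\]
$\EV$ selects a vertex cover $T$ minimizing $\sum_{v\in T}b_v/q_v$. Its
frugality ratio was claimed to be at most $\alpha$. The argument uses
$\nu(c)\ge\sum_vc_v\nu_v$, which fails on a single edge with two unit
costs.

\begin{proposition}\label{prop:ev}
Let $k\ge4$.
\begin{enumerate}
\item There is a graph with $5k$ vertices and $\Phi\le3$ on which $\EV$
  has frugality ratio at least $(k-1)/2$.
\item There is a graph with $6k$ vertices on which $\alpha\le3$ and
  $\Phir\ge k/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
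1. Take disjoint $k$-cliques $B_1,\dots,B_4,C$. Join $B_i$ completely to
$B_{i+1}$ (indices modulo 4), and add one edge between some $v\in C$ and
some $v'\in B_1$. Independent sets have size at most 3, so $\Phi\le3$ by
Lemma~\ref{lem:vcg}.

We have $\nu_u=2k-1$ for $u\in B_i$ and $\nu_u=k-1$ for $u\in C$. Each
vertex of $\bigcup_iB_i$ has $3k-1$ neighbors in that set, so
$\alpha\ge(3k-1)/(2k-1)\ge3/2$. Let $X=q(C\setminus\{v\})$. Summing the
eigenvector equations over $C\setminus\{v\}$ gives
$\alpha(k-1)X=(k-1)q_v+(k-2)X$, so $X\le(k-1)q_v$. The equation at $v$ now
gives
\[
q_{v'}=\alpha(k-1)q_v-X\ge(k-1)q_v/2 .
\]
On $c=\one_v+\one_{v'}$, the agent $v'$ wins and is paid
$q_{v'}/q_v\ge(k-1)/2$. Since $v$ and $v'$ have no common neighbor, every
vertex lies in an independent set of deficit zero. Thus $\nu(c)=1$ by
\eqref{eq:color}.

2. Take a complete tripartite graph with parts $A_1,A_2,A_3$ of size $k$,
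and join each $A_i$ completely to its own new $k$-clique. Every
neighborhood has at most $3k$ vertices and contains a $k$-clique, so
$\alpha\le3$.

Let $u$ and $v$ lie in two different parts, and let $c=\one_u+\one_v$. The
third part has deficit 1, and every other vertex lies in an independent
set of deficit zero. Hence $\nu(c)\le2$. For $v'$ in the third part,
\eqref{eq:pay} gives $P_{v'}(c)\ge w_{v'}(\one_u+\one_v+\one_{v'})$. A
vertex cover contains two vertices of each triangle. Summing over the
$k^3$ triangles on the three parts, a mechanism with ratio $\phi$
satisfies $2k^3\le3k^2\cdot2\phi$.
\end{proof}

\subsection{Hardness of being competitive}

\begin{theorem}\label{thm:hard}
Fix $0<\eps<1$. There is a sequence of graphs $G_m$ with $n=n(m)$
vertices, constructible in time polynomial in $m$, with the following
properties.
\begin{enumerate}
\item For all large $m$, VCG has frugality ratio at most $n^{\eps}$ on
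  $G_m$.
\item If a deterministic truthful mechanism with a polynomial-time
  selection rule has frugality ratio at most $n^{1-\eps}$ on $G_m$ for all
  large $m$, then $\mathrm{P}=\mathrm{NP}$. If a randomized one does, then
  $\mathrm{RP}=\mathrm{NP}$.
\end{enumerate}
In particular, unless $\mathrm{P}=\mathrm{NP}$, no deterministic
polynomial-time truthful mechanism for Vertex Cover is
$n^{1-2\eps}$-competitive.
\end{theorem}

The idea is to use a frugal mechanism to discard partial solutions of a
formula. Let $\psi$ be a 3-CNF formula in $m$ variables. A \emph{table}
indexed by a set $K$ is a family $(p_j)_{j\in K}$ of binary strings of a
common length $\rho\le m$. The index $j$ is \emph{live} if $p_j$ is a
prefix of a satisfying assignment of $\psi$. The following lemma is proved
in Section~\ref{sec:graph}. Its implied constants depend only on $r$.

\begin{lemma}\label{lem:gadget}
Fix an integer $r\ge1$. For each $m\ge3$, one can construct in polynomial
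time a graph $G_m$ with $n$ vertices, containing a clique $K$ of size $k$,
such that $m^r\le k\le n=O(m^{r+2})$ and:
\begin{enumerate}
\item VCG has frugality ratio $O(m^2)$ on $G_m$.
\item From $\psi$ and a table indexed by $K$, one can compute in
  polynomial time a cost vector $c^0$, vanishing on $K$, such that
  $\nu(c^0+\one_j)=O(m^5)$ whenever $j$ is the only live index.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $r>7/\eps$. The first claim follows from Lemma~\ref{lem:gadget},
since $n^\eps\ge m^7$. For the second, let a deterministic mechanism as in
the statement be given. By adding unused variables, we may assume that $m$
is large.

Given $\psi$ and a table, run the selection rule on $c^0+\one_j+\one_u$
once for each unordered pair $\{j,u\}\subseteq K$. Let $N_j$ be the number
of $u\ne j$ that are selected in the run for $\{j,u\}$. Since $K$ is a
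clique, each run selects $j$ or $u$. We can therefore find an index $j$
with $N_j\ge(k-1)/2$.

This $j$ is not the only live index. Indeed, each $u$ counted by $N_j$ is
paid at least 1 on the bids $c^0+\one_j$. If $j$ were the only live index,
we would get
\begin{equation}\label{eq:few}
N_j\le P(c^0+\one_j)\le n^{1-\eps}\cdot O(m^5)
=O\bigl(m^{r+7-\eps(r+2)}\bigr)=o(k).
\end{equation}
Consequently, if the table has a live index, it still has one after $p_j$
is deleted.

To decide $\psi$, start with a list containing the empty string, and
repeat the following $m$ times. Replace each string by its two one-bit
extensions. Then, while the list has at least $k$ strings, use $k$ of them
as a table and delete one as above. If $\psi$ is satisfiable, the list
always contains a prefix of a satisfying assignment. At the end, test the
fewer than $k$ remaining assignments. There are at most $mk$ deletions, so
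this takes polynomial time.

For a randomized mechanism, use independent runs. If $j$ is the only live
index, then \eqref{eq:few} bounds the expectation of $N_j$, which is a sum
of independent indicators. So $N_j\ge(k-1)/2$ has probability
$e^{-\Omega(k)}$, and with high probability all deletions are safe. The
algorithm accepts only after finding a satisfying assignment, so
$\mathrm{RP}=\mathrm{NP}$.
\end{proof}

\begin{remark}
The exponent is optimal. The mechanism that buys every vertex except one
highest bidder pays at most $(n-1)\max_vc_v$, which is at most
$(n-1)\nu(c)$ by \eqref{eq:egg}. Also, $G_m$ does not depend on $\psi$. So
the lower bound holds even if the mechanism receives arbitrary
polynomial-size advice about the graph, unless
$\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{remark}

\subsection{A light encoding of a large table}

To prove Lemma~\ref{lem:gadget}, we express ``the index $J$ is live'' by
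weighted constraints. The difficulty is that the total weight will be
charged to $\nu$. It must be far smaller than the number $k$ of table
entries, and yet a false claim must violate weight at least 1. We achieve
this by checking the table along a tree of polynomial interpolations.

Let $h=2^r$, let $\FF$ be the field with $2h$ elements, and fix
$\Lambda\subseteq\FF$ of size $h$. Let $\ell=\lceil\log_2m\rceil$ and
$K=\Lambda^\ell$, so that $m^r\le k\le(2m)^r$. For $i\le\rho$, let
$f_i:\FF^\ell\to\FF$ be the polynomial of degree less than $h$ in each
variable such that $f_i(j)$ is the $i$th bit of $p_j$ for all $j\in K$.
For $\rho<i\le m$, let $f_i=0$.

The nodes of the tree are the sequences $\sigma\in\FF^d$, where
$0\le d\le\ell$ is the \emph{depth}. The root is the empty sequence $o$,
and the children of $\sigma$ are the sequences $\sigma x$ with $x\in\FF$.
The variables are the Boolean variables $z_1,\dots,z_m$ of $\psi$ and, for
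each node $\sigma$, variables $J_{\sigma,1},\dots,J_{\sigma,\ell}\in\Lambda$
and $Z_{\sigma,1},\dots,Z_{\sigma,m}\in\FF$. We write $J_\sigma\in K$ for
the tuple of the $J_{\sigma,a}$. The constraints are as follows.
\begin{enumerate}
\item[(C1)] For each triple of Boolean variables, with weight 1: all
  clauses of $\psi$ using only these variables hold.
\item[(C2)] For each $i\le m$, with weight 1, a constraint on $Z_{o,i}$
  and $z_i$: if $i\le\rho$, then $Z_{o,i}=z_i$.
\item[(C3)] For each $\sigma$ of depth $d<\ell$ and each $a\le\ell$, with
  weight $h^{-d}$: $J_{\sigma x,a}=J_{\sigma,a}$ for all $x\in\FF$.
\item[(C4)] For each $\sigma$ of depth $d<\ell$ and each $i\le m$, with
  weight $h^{-d}$: the function $x\mapsto Z_{\sigma x,i}$ is a polynomial
  of degree less than $h$, and its value at $J_{\sigma,d+1}$ is
  $Z_{\sigma,i}$.
\item[(C5)] For each leaf $\sigma$ and each $i\le m$, with weight
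  $h^{-\ell}$: $Z_{\sigma,i}=f_i(\sigma)$.
\end{enumerate}
Each constraint involves $O(1)$ variables, and which ones it involves does
not depend on $\psi$ or the table. Each variable occurs in $O(m^2)$
constraints. There are $O(m^3+m(2h)^\ell)=O(m^{r+2})$ constraints, and
their total weight is
\[
A=O\Bigl(m^3+m\sum_{d\le\ell}(2h)^dh^{-d}\Bigr)=O(m^3).
\]

\begin{lemma}\label{lem:csp}
If $j$ is live, then some assignment with $J_o=j$ satisfies all
constraints. Any assignment in which $J_o$ is not live violates
constraints of total weight at least 1.
\end{lemma}

\begin{proof}
Call a node $\sigma$ of depth $d$ \emph{correct} if
$Z_{\sigma,i}=f_i(\sigma,J_{\sigma,d+1},\dots,J_{\sigma,\ell})$ for all
$i$. For the first claim, let $z$ be a satisfying assignment extending
$p_j$, set $J_\sigma=j$ everywhere, and make every node correct.

For the second claim, we show by induction from the leaves that an
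incorrect node of depth $d$ has violated weight at least $h^{-d}$ in its
subtree. For a leaf, this is (C5). For an inner node $\sigma$, we may
assume that its own constraints (C3) and (C4) hold. Let $i$ witness that
$\sigma$ is incorrect. The polynomials
\[
x\mapsto Z_{\sigma x,i}\qquad\text{and}\qquad
x\mapsto f_i(\sigma,x,J_{\sigma,d+2},\dots,J_{\sigma,\ell})
\]
have degree less than $h$ and differ at $J_{\sigma,d+1}$. Hence they
differ on at least $h$ of the $2h$ points of $\FF$. By (C3), each such
point gives an incorrect child. The subtrees of these children contribute
at least $h\cdot h^{-d-1}$, completing the induction.

Thus we are done if the root is incorrect. If it is correct, then
$Z_{o,1},\dots,Z_{o,\rho}$ spell $p_{J_o}$. As $J_o$ is not live, a
constraint (C1) or (C2) fails.
\end{proof}

\subsection{The graph and its benchmark}\label{sec:graph}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
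The vertex set of $G_m$ has three parts.
\begin{enumerate}
\item $H$ has a vertex for each constraint and each assignment to the
  variables of that constraint, satisfying or not. Two such vertices are
  adjacent if they disagree on a variable.
\item $Q=\{1,\dots,\ell\}\times\Lambda$ is a clique. The vertex $(a,x)$ is
  adjacent to the vertices of $H$ that give $J_{o,a}$ a value other than
  $x$.
\item $K$ is a clique. The vertex $u\in K$ is adjacent to $(a,u_a)$ for
  each $a$.
\end{enumerate}
The graph depends only on $m$, has no isolated vertices, and has
$n=O(m^{r+2})$. The subgraph on $H\cup Q$ has maximum degree $O(m^2)$, and
there are no edges between $K$ and $H$. Lemma~\ref{lem:vcg}, with
$U=K\cup Q$ and $\beta=2$, gives the first claim.

In $c^0$, a vertex of $H$ costs the weight of its constraint if its
assignment satisfies the constraint, and 0 otherwise. Vertices of $Q$ cost
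1, and vertices of $K$ cost 0. The sum of all costs is $O(m^3)$. An
independent subset of $H$ has at most one vertex per constraint, and
extends to an assignment of all variables. Its cost is at most the weight
satisfied by that assignment.

Let $j$ be the only live index, and let $c=c^0+\one_j$. We claim that
$\mis(c)\le A+1$. This is clear for independent sets that avoid $j$, and
for those that avoid $Q$. Consider one that contains $j$ and some
$(a,x)\in Q$. Then $x\ne j_a$, and its part in $H$ extends to an
assignment with $J_{o,a}=x$. In this assignment $J_o$ is not live. By
Lemma~\ref{lem:csp}, the part in $H$ costs at most $A-1$, which proves the
claim.

Next, let $u\in K\setminus\{j\}$, and choose $a$ with $u_a\ne j_a$. Take
the vertices of $H$ that agree with a satisfying assignment with $J_o=j$,
and add $(a,j_a)$ and $u$. This set is independent and costs $A+1$. So
every $u\in K\setminus\{j\}$ lies in an independent set of deficit zero.

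The remaining vertices, $H\cup Q\cup\{j\}$, can be partitioned into
$O(m^2)$ independent sets, each of deficit at most $A+1=O(m^3)$. By
\eqref{eq:color}, $\nu(c)=O(m^5)$.
\end{proof}

\section{A Mechanism for All Set Systems}

We now give a mechanism $\GM$ (for ``Grid Mechanism'') that is nearly
optimal on every set system. It solves a linear program for the best
mechanism on a finite grid of bids. It then places this grid at a random
position around the scale of the actual bids.

\begin{theorem}\label{thm:general}
For every set system and every rational $0<\eps\le1$, the randomized
mechanism $\GM$ is truthful and has frugality ratio at most
$(1+\eps)\Phir$. Its running time is $(n/\eps)^{O(n)}$ times a polynomial
in the input length.
\end{theorem}

\begin{corollary}\label{cor:det}
Vertex Cover auctions have a deterministic truthful mechanism with the
same running time and frugality ratio at most $2(1+\eps)\Phir$.
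\end{corollary}

\begin{proof}
Let $w$ be the selection probabilities of $\GM$, which it computes
explicitly. Select all $v$ with $w_v(b)\ge1/2$. This rule is monotone. It
gives a vertex cover, because $w_u+w_v\ge1$ on every edge. By
\eqref{eq:pay}, $\GM$ pays each of these winners at least half of her new
threshold.
\end{proof}

\subsection{The grid and the selection rule}

Define the \emph{scale} of a bid vector by
\[
\tau(b)=\max_{e\in E}\ \min_{T\in\F:\,e\notin T}\ \max_{e'\in T}b_{e'} .
\]
Thus every agent is omitted by a feasible set all of whose bids are at
most $\tau(b)$. We have
\begin{equation}\label{eq:scale}
\opt(b)\le n\,\tau(b)\qquad\text{and}\qquad\tau(b)\le\nu(b)\le n^2\tau(b).
\end{equation}
For the lower bound on $\nu$, Lemma~\ref{lem:dual} gives
$\nu(b)\ge\min_{T\not\ni e}b(T)$ for each $e$. For the upper bound, put
weight 1 on one of the above sets for each agent.

Let $\delta=\eps/(4n^4)$ and $\gamma=1+\delta$. Let $R$ be the least
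integer with $\gamma^R\ge1/\delta$, and set
\[
B=\gamma^R,\qquad W=\lceil RB^4\rceil,\qquad L=4R+W,\qquad
\Gamma=\{1,\gamma,\dots,\gamma^L\}.
\]
Since $B\le2/\delta$, the size of $\Gamma$ is polynomial in $n/\eps$.

The linear program has a variable $\phi$ and, for each $g\in\Gamma^E$, a
probability distribution $\pi(g)$ on $\F$. Let $w^*_e(g)$ be the
probability that a set drawn from $\pi(g)$ contains $e$, and let
\[
P^*_e(g)=g_e\,w^*_e(g)+\sum_{z\in\Gamma,\ z>g_e}(z-z/\gamma)\,w^*_e(z,g_{-e}).
\]
The program minimizes $\phi$, subject to each $w^*_e$ being non-increasing
in $g_e$, and $\sum_eP^*_e(g)\le\phi\,\nu(g)$ for all $g$. Restricting any
truthful mechanism to $\Gamma^E$ gives a feasible solution, because
$P^*_e(g)\le P_e(g)$. Fix an optimal solution; its value satisfies
$\phi^*\le\Phir\le n$.

$\GM$ first rounds each positive bid up to an integer power of $\gamma$.
For a rounded vector $b$ with $\tau(b)>0$, define
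\[
\Theta(b)=\Bigl\{\frac{\tau(b)}{B\gamma^i}:0\le i<W\Bigr\}.
\]
For a power $\theta$ of $\gamma$, define $b^\theta\in\Gamma^E$ by
$b^\theta_e=\min(\max(b_e/\theta,1),\gamma^L)$. The mechanism draws a
\emph{draft} set as follows.
\begin{enumerate}
\item If $\{e:b_e\le\tau(b)/B\}$ is feasible, it is the draft. (This
  includes the case $\tau(b)=0$.)
\item Otherwise, draw $\theta\in\Theta(b)$ uniformly, and draw $T$ from
  $\pi(b^\theta)$. If all bids in $T$ are at most $B^2\tau(b)$, the draft
  is $T$. If not, the draft is the \emph{fallback} set
  $\{e:b_e\le\tau(b)\}$.
\end{enumerate}
The draft is always feasible. Let $\tilde w_e(b)$ be the probability that
it contains $e$. This need not be monotone, since an agent's bid can move
$\Theta(b)$. So let
\[
w_e(b)=\max_{z\ge b_e}\tilde w_e(z,b_{-e}),
\]
where $z$ ranges over rounded bids. $\GM$ adds each agent missing from the
draft with the probability needed to make her overall selection
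probability $w_e(b)$. This rule is monotone, and the payments are
\eqref{eq:pay}.

\subsection{Bounding the payments}

The next lemma shows that the repair of monotonicity costs almost nothing.

\begin{lemma}\label{lem:repair}
Let $b$ be a rounded vector and $\tau=\tau(b)$. If $\tau=0$, all payments
are zero. Otherwise, for every $e$,
\[
P_e(b)\le\frac1W\sum_{\theta\in\Theta(b)}\theta\,P^*_e(b^\theta)
+(n^3+2)\,\delta\,\tau .
\]
\end{lemma}

\begin{proof}
Let $b'=(z,b_{-e})$ for a rounded bid $z\ge b_e$. Then
$\tau\le\tau(b')\le\max(\tau,z)$. Fix a feasible set $T_e$ that omits $e$
and has all bids at most $\tau$.

Suppose that Step 1 applies to $b'$. Then $e$ is drafted only if
$z\le\max(\tau,z)/B$, that is, only if $z\le\tau/B$. When $\tau=0$, the
set $T_e$ shows that Step 1 always applies, and the first claim follows.

Suppose that Step 2 applies to $b'$. Then $T_e$ contains a bid above
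$\tau(b')/B$, so $\tau(b')<B\tau$. This has three consequences. The set
$\Theta(b')$ has fewer than $R$ elements outside $\Theta(b)$. The agent
$e$ is drafted as a member of $T$ only if $z\le B^3\tau$. Finally, she is
in the fallback set only if $z\le B\tau$.

The fallback is rare. For $\theta\in\Theta(b')$, we have
$\tau(b'^\theta)=\tau(b')/\theta$ and $B^2\tau(b')/\theta\le\gamma^L$. By
the linear program and \eqref{eq:scale}, the expectation of $b'^\theta(T)$
is at most $\phi^*\nu(b'^\theta)\le n^3\tau(b')/\theta$. The fallback
requires $b'^\theta(T)\ge B^2\tau(b')/\theta$, so its probability is at
most $n^3/B^2$.

Writing $[\,\cdot\,]$ for an indicator, we obtain in both cases
\[
\tilde w_e(b')\le[z\le B^3\tau]
\Bigl(\frac1W\sum_{\theta\in\Theta(b)}w^*_e(b'^\theta)+\frac RW\Bigr)
+[z\le B\tau]\,\frac{n^3}{B^2}+[z\le\tau/B].
\]
The right side is non-increasing in $z$, so it also bounds $w_e(b')$. Now
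integrate as in \eqref{eq:pay}. Since $B^3\tau\le\theta\gamma^L$ for all
$\theta\in\Theta(b)$, the term $w^*_e(b'^\theta)$ contributes at most
$\theta P^*_e(b^\theta)$. The other three terms contribute at most
\[
B^3\tau\,\frac RW+\frac{n^3\tau}B+\frac\tau B\le(n^3+2)\,\delta\,\tau .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $c$ be the true costs and $b$ their rounded version. We may assume
that $\tau=\tau(b)>0$. By \eqref{eq:scale}, $\tau\le2\tau(c)\le2\nu(c)$.

Fix $\theta\in\Theta(b)$ and let $c'=\theta b^\theta$. We compare
$\nu(c')$ with $\nu(c)$. For every $e$,
\[
\min(c_e,\theta\gamma^L)\le c'_e\le\gamma c_e+\theta .
\]
Here $\theta\gamma^L\ge B^3\tau\ge\opt(c)$, so $\opt(c')\ge\opt(c)$. Also,
$\theta\le\delta\tau\le2\delta\nu(c)$. Let $y$ be a minimizer for $c$ in
Lemma~\ref{lem:dual}, with $1\le|y|\le n$. Then
$\sum_Ty_Tc(T)=\nu(c)+(|y|-1)\opt(c)\le n\nu(c)$, and therefore
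\[
\nu(c')\le\sum_Ty_T\,c'(T)-(|y|-1)\opt(c')
\le\nu(c)+\delta n\,\nu(c)+n^2\theta\le(1+n^4\delta)\,\nu(c).
\]
The linear program gives $\sum_e\theta P^*_e(b^\theta)\le\phi^*\nu(c')$.
Summing Lemma~\ref{lem:repair} over the agents, and using
$\max(1,\phi^*)\le\Phir$, we get
\[
P(c)\le\phi^*(1+n^4\delta)\,\nu(c)+3n^4\delta\,\nu(c)
\le(1+\eps)\,\Phir\,\nu(c).
\]

The linear program has size $(n/\eps)^{O(n)}$, and each coefficient
$\nu(g)$ is found by solving \eqref{eq:nu}. For $z\ge b_e$, the
probability $\tilde w_e(z,b_{-e})$ vanishes when $z>B^3\tau$ and is
constant when $z\le\min\Theta(b)$. Thus $w_e(b)$ and $P_e(b)$ are
determined by $O(L)$ values of $\tilde w_e$, which gives the running time.
\end{proof}

\section{A Mechanism for Cuts}

For cuts, we can have an explicit mechanism that is exactly optimal.
Following \cite{KSM}, a \emph{double cut} is a set of edges containing at
least two edges of every $s$-$t$ path. Let $\dc(c)$ be the minimum cost of
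a double cut. For an inclusion-minimal double cut $D$, let $H_D$ be the
graph on the vertex set $D$ in which $e$ and $f$ are adjacent if some
$s$-$t$ path meets $D$ exactly in $\{e,f\}$. Let $\lambda(H_D)$ be the
largest eigenvalue of its adjacency matrix.

The mechanism $\CM$ has two steps.
\begin{enumerate}
\item Choose a cheapest double cut $D$. Break ties by taking the
  lexicographically smallest indicator vector, so that $D$ is
  inclusion-minimal.
\item On each component of $H_D$, let $q>0$ be a dominant eigenvector of
  the adjacency matrix. Select a vertex cover $T$ of $H_D$ minimizing
  $\sum_{e\in T}b_e/q_e$, with ties broken by a fixed order.
\end{enumerate}
This is the mechanism of \cite{KSM}, with pruning understood as in their
general reduction: the feasible sets are restricted to the subsets of $D$.
In undirected graphs, this is the same as contracting the edges outside
$D$. In directed graphs, contraction can create new paths, so we avoid it.

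\begin{theorem}\label{thm:cut}
On every cut auction, $\CM$ is truthful and has frugality ratio
\[
\Phi=\Phir=\max_D\lambda(H_D),
\]
where $D$ ranges over the inclusion-minimal double cuts.
\end{theorem}

We first describe the pruned system, then determine the benchmark exactly,
and finally prove matching upper and lower bounds.

\subsection{Double cuts and the benchmark}

In an undirected graph, an edge \emph{leaves} a vertex set if it has
exactly one endpoint in it.

\begin{lemma}\label{lem:structure}
An inclusion-minimal double cut $D$ is the disjoint union of two cuts. The
graph $H_D$ is bipartite and has no isolated vertices. A subset of $D$ is
a cut if and only if it is a vertex cover of $H_D$.
\end{lemma}

\begin{proof}
For $i=0,1$, let $X_i$ be the set of vertices reachable from $s$ using at
most $i$ edges of $D$, and let $D_i$ be the set of edges leaving $X_i$.
Then $t\notin X_1$, and $D_0,D_1$ are cuts contained in $D$. They are
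disjoint, since an edge leaving $X_0$ ends in $X_1$. By minimality,
$D=D_0\cup D_1$, and each edge of $D$ lies on an $s$-$t$ path with exactly
two edges of $D$. Such a path first leaves $X_0$ and later leaves $X_1$.
This proves the first two claims.

A cut contained in $D$ is a vertex cover of $H_D$ by definition.
Conversely, suppose that an $s$-$t$ path avoids $T\subseteq D$. Let $e$ be
the edge by which it leaves $X_0$ for the last time, and let $f$ be the
first edge after $e$ by which it leaves $X_1$. Between them, the path
stays in $X_1\setminus X_0$, and so avoids $D$. The start of $e$ is
reachable from $s$ without using $D$. Since $f$ is the second edge of $D$
on some path with exactly two such edges, $t$ is reachable from the end of
$f$ without using $D$. We obtain an $s$-$t$ walk meeting $D$ only in $e$
and $f$. Any $s$-$t$ path within this walk must use both. Hence $e$ and
$f$ are adjacent in $H_D$, and $T$ is not a vertex cover.
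\end{proof}

\begin{lemma}\label{lem:identity}
In a cut auction, $\nu(c)=\dc(c)-\opt(c)$ for all $c$.
\end{lemma}

\begin{proof}
Split a cheapest, inclusion-minimal double cut into two disjoint cuts, and
give each weight 1. This is an exclusion vector, so
Lemma~\ref{lem:dual} gives $\nu(c)\le\dc(c)-\opt(c)$.

For the converse, let $y$ be a minimizer in Lemma~\ref{lem:dual}, and let
$Y=|y|$. By adding weight to a cheapest cut, we may assume that $Y\ge2$.
Give each edge the length $l_e=\sum_{T\ni e}y_T$. Then $l_e\le Y-1$, and
every $s$-$t$ path has length at least $Y$.

For $0\le\theta<Y$, let $C_\theta$ be the cut formed by the edges leaving
the set of vertices within distance $\theta$ from $s$. The values of
$\theta$ with $e\in C_\theta$ form a half-open interval of length at most
$l_e$. Hence $\int_0^Yc(C_\theta)\,d\theta\le\sum_Ty_T\,c(T)$. Moreover,
for $0\le\theta<1$, the cuts $C_\theta$ and $C_{\theta+Y-1}$ are disjoint,
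so their union is a double cut. Since $c(C_\theta)\ge\opt(c)$ for all
$\theta$,
\begin{align*}
\nu(c)-\opt(c)&\ge\int_0^Y\bigl(c(C_\theta)-\opt(c)\bigr)\,d\theta\\
&\ge\int_0^1\bigl(c(C_\theta)+c(C_{\theta+Y-1})-2\,\opt(c)\bigr)\,d\theta
\;\ge\;\dc(c)-2\,\opt(c).\qedhere
\end{align*}
\end{proof}

\subsection{Matching upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By Lemma~\ref{lem:structure}, $\CM$ selects a cut. If a winner lowers her
bid, neither $D$ nor $T$ changes. So $\CM$ is monotone, and $D$ is the
same for all winning bids of a given agent.

For the upper bound, we use the local estimate of \cite{EGG,CEGP}. A
winner $e$ can be replaced by her losing neighbors in $H_D$. Her threshold
is therefore at most $q_e\sum_{f\in N(e)\setminus T}c_f/q_f$. Summing over
$e\in T$ and applying Lemma~\ref{lem:identity},
\[
P(c)\le\sum_{f\in D\setminus T}\frac{c_f}{q_f}\sum_{e\in N(f)}q_e
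\le\lambda(H_D)\bigl(c(D)-c(T)\bigr)
\le\lambda(H_D)\bigl(\dc(c)-\opt(c)\bigr)=\lambda(H_D)\,\nu(c).
\]

For the lower bound, fix an inclusion-minimal double cut $D$, a
nonnegative unit eigenvector $q$ for $\lambda(H_D)$, an integer $N$, and
$\eta>0$. Consider a randomized mechanism with finite ratio $\phi$. For
$e\in D$ and $1\le i\le N$, let $c^{e,i}$ have cost $iq_e$ on $e$, cost 0
on the rest of $D$, and a large cost $M$ on every edge outside $D$. For
$f\in N(e)$ and $1\le j\le N$, let $c^{e,i,f,j}=c^{e,i}+jq_f\one_f$.

By Lemma~\ref{lem:identity}, each of these vectors $c$ has
$\nu(c)\le c(D)\le2N$. So the mechanism buys an edge outside $D$ with
probability at most $2N\phi/M$, which is at most $\eta$ for large $M$. It
follows that $w_e+w_f\ge1-\eta$ at $c^{e,i,f,j}$. Moreover, \eqref{eq:pay}
gives $P_f(c^{e,i})\ge q_f\sum_jw_f(c^{e,i,f,j})$. Since
$c^{e,i,f,j}=c^{f,j,e,i}$,
\[
\sum_{e\in D}q_e\sum_{i=1}^NP(c^{e,i})
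\ge\sum_{e\in D}\sum_{f\in N(e)}q_eq_f\sum_{i,j}w_f(c^{e,i,f,j})
\ge(1-\eta)\,\frac{N^2}2\,\lambda(H_D).
\]
On the other hand, $\nu(c^{e,i})\le iq_e$, so the left side is at most
$\phi N(N+1)/2$. Letting $\eta\to0$ and $N\to\infty$ gives
$\phi\ge\lambda(H_D)$.
\end{proof}

\begin{remark}
Apart from the numerical precision of the eigenvectors, $\CM$ runs in
polynomial time. A cheapest double cut can be found in polynomial time
\cite{KSM}, the graph $H_D$ is found by reachability tests, and Step 2 is
a weighted vertex cover problem in a bipartite graph.
\end{remark}

\section{Directions for Future Work}

For cuts, the optimal frugality ratio and an optimal mechanism are now
known exactly. For vertex covers, the best competitive ratio in polynomial
time is $n^{1-o(1)}$, assuming $\mathrm{P}\ne\mathrm{NP}$, while a
constant is attainable in exponential time.

Our results fall short of optimal for \emph{deterministic} mechanisms in
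exponential time. For Vertex Cover we obtain $2+\eps$ rather than
$1+\eps$, and for arbitrary set systems our near-optimal mechanism needs
randomness. We do not know whether these losses can be avoided.

We also have no closed formula for $\Phi$ on general graphs.
Proposition~\ref{prop:ev} shows that the eigenvalue $\alpha$ can be too
small by a factor $\Omega(n)$, and the linear program of
Theorem~\ref{thm:general} is not a combinatorial description. It would be
useful to find one, and to identify graph classes beyond triangle-free
graphs on which polynomial-time mechanisms are constant-competitive.

\end{document}
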